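# An Integral Decomposition Theorem for the Twisted K-theory of Étale Groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the K-theory of an amenable étale groupoid, twisted by an arbitrary gerbe, is built from the twisted sectors over the integers. It has a filtration whose $n$-th layer is the twisted Borel K-homology of the sectors of order $n$, with coefficients in the inner local system over $\mathbf Z[1/n,\zeta_n]$. We deduce a decomposition theorem in every characteristic and determine the connected coefficient rings for which it holds. The groupoid need not be proper, Hausdorff, smooth or finite dimensional.

## 1. Introduction

With complex coefficients, the K-theory of an orbifold is computed by its twisted sectors. Adem and Ruan [AR] proved this for twistings by discrete torsion. Lupercio and Uribe [LU, §7.2] twisted K-theory by a gerbe $\mathcal L$ and gave the decomposition theorem the form
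$${}^{\mathcal L}K(\mathsf X)\otimes\mathbf C\cong H^*_{orb,\Lambda}(\mathsf X;\mathbf C),\tag{1}$$
where $\Lambda$ is the inner local system of $\mathcal L$. Their theorem covers discrete torsion on a quotient by a finite group, and they conjectured it for all gerbes on proper étale groupoids. Tu and Xu [TX] proved this, with the differential on the right twisted by the curvature of $\mathcal L$. A rational version for finite groups is in [DSV].

For non-proper groupoids without a gerbe, the question goes back to Baum and Connes [BC]. Deeley and Willett [DW], using work of Raven, treat transformation groupoids, and Proietti and Yamashita [PY] treat torsion-free ample groupoids. These results discard all torsion, and [DW] asks for smaller coefficient rings. For discrete groups, Lück [Lü] works after inverting the orders of the finite subgroups.

In this paper we prove a decomposition theorem over $\mathbf Z$, for every gerbe on every amenable étale groupoid (Theorem 3.2.1). Integrally it takes the form of a filtration with one layer for each order $n$. It becomes an isomorphism like (1) as soon as each prime occurring in the isotropy is invertible *or nilpotent* on the coefficients. In characteristic $p$ only the sectors of order prime to $p$ appear. For connected rings this condition is also necessary (Proposition 5.1.1). For a compact orbifold the theorem recovers the twisted K-groups, including their torsion.

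Filtering by isotropy is a classical method for finite groups [tD, MNN]. The untwisted $p$-adic decomposition for finite groups and orbispaces belongs to the character theory of Kuhn and Lurie [Ku, Lur]. We use assembly in the manner of Davis and Lück [DL]. For discrete groups, the reduction to cyclic subgroups is due to Matthey and Mislin [MM].

The analytic input is a descent theorem. For Hausdorff groupoids it is a form of Tu's theorem [Tu]; see [Ma] for assembly maps in the non-Hausdorff setting. We prove it in the Appendix by adapting the harmonic oscillator of Higson and Kasparov [HK].

## 2. Étale groupoids and their K-theory

### 2.1. Groupoids and gerbes

Unless stated otherwise, spaces are second countable and are covered by locally compact Hausdorff open sets. Groupoids are étale. We write $H_0$ for the units of $H$ and put $H^x=t^{-1}(x)$. A *loop* is an arrow $g$ with $s(g)=t(g)$. A *bisection* is an open set of arrows on which $s$ and $t$ are injective.

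For a local homeomorphism $V\to H_0$ put $H[V]=V\times_{H_0}H\times_{H_0}V$. An *$H$-sheaf* is an $H$-space that is étale over $H_0$. Products of sheaves are taken over $H_0$.

A *gerbe* is a central extension $\mathrm U(1)\to\tilde H\to H$, and $\mathcal L$ is the associated line bundle. Gerbes, sheaves and algebras will be pulled back along functors without change of notation.

**Definition 2.1.1.** $H$ is *amenable* if there are Borel functions $m_j:H\to[0,1]$, with sum $1$ on each $H^x$, such that
$$\delta_j(\gamma)=\sum_{g\in H^{t(\gamma)}}|m_j(\gamma^{-1}g)-m_j(g)|\longrightarrow0\qquad\text{for every }\gamma\in H.$$

Amenability is local on $H_0$ and Morita invariant. It passes to action groupoids and isotropy groups. It holds if $H$ is proper or if every $H^x$ is finite.

If $H_0$ is Hausdorff, Renault's theorem [R] allows us to take the convergence uniform on compact sets, with $m_j$ a sum, locally finite over $H_0$, of compactly supported continuous functions on bisections. The summands can be taken nonnegative: freeze the values of $m_j$ near each unit and patch with a partition of unity.

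### 2.2. The K-theory spectrum

Fix a gerbe on $H$. An *$H$-algebra* is an upper semicontinuous bundle $A$ of C\*-algebras on $H_0$, not necessarily separable, with a continuous action. If $H_0$ is Hausdorff, the compactly supported continuous sections of $\mathcal L\otimes t^*A$ over bisections span a convolution algebra. We denote its enveloping C\*-algebra by $A\rtimes H$. Tensor products are maximal.

For any $H$ form the following C\*-category. Its objects are the local homeomorphisms $V\to H_0$, where $V$ is a locally compact subset of the Hilbert cube. The morphisms from $V$ to $V'$ are the corresponding corner of $A\rtimes H[V\sqcup V']$. Let $\mathbf K(H;A)$ be its K-theory spectrum [J, BE]. Its homotopy groups are $K_*(A\rtimes H[V])$ for any surjective $V$. We omit $A$ when $A=\mathbf C$.

This spectrum is strictly functorial in $A$, for étale functors (by summation along fibres), and for restriction to closed invariant sets. The standard properties of full crossed products (see [MW, BM]) give the following.

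- **(K1)** Morita equivalences induce equivalences. An open invariant set and its complement give a cofibre sequence.
- **(K2)** $\mathbf K(H;-)$ is exact and homotopy invariant. The functor $\mathbf K$ preserves inductive limits of algebras, increasing unions of open invariant sets, and inductive limits of groupoids with fixed unit space.
- **(K3)** If $M$ is an $H$-space, separated over $H_0$, and $A$ is an $H\ltimes M$-algebra, then $\mathbf K(H\ltimes Y;A)\simeq\mathbf K(H\ltimes(M\times_{H_0}Y);A)$, naturally in the sheaf $Y$.
- **(K4)** If $H\to\mathrm U(\mathcal F)$ is a strongly continuous homomorphism, the corners $A$ and $A\otimes\mathcal K(\mathcal F)$ of $A\otimes\mathcal K(\mathbf C\oplus\mathcal F)$ induce equivalences.

For an abelian group $R$, we write $\pi_*(-;R)$ for homotopy groups after smashing with a Moore spectrum.

**Definition 2.2.1.** The *twisted K-theory* of $H$ is ${}^{\mathcal L}K_*(H;R)=\pi_*(\mathbf K(H);R)$.

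For orbifolds this is the theory of [TXL] used in [TX]. For discrete torsion on a compact global quotient it is that of [AR, LU].

### 2.3. Descent

For an $H$-sheaf $Y$ define a geometric realization and a cofibre:
$$\mathbf F(H,Y;A)=\big|\mathbf K(H\ltimes Y^{\bullet+1};A)\big|,\qquad \Theta(H,Y;A)=\operatorname{cofib}\big(\mathbf F(H,Y;A)\to\mathbf K(H;A)\big).$$
With $Y$ understood, we call $H$ *$R$-acyclic* if $\pi_*(\Theta(H,Y;A);R)=0$ for all $A$. When $R=\mathbf Z$ we say *acyclic*.

**Lemma 2.3.1.** *Each of the following implies that $H$ is $R$-acyclic.*

1. *$Y$ has an invariant section.*
2. *The restrictions of $H$ to an open invariant set and to its complement are $R$-acyclic.*
3. *Every orbit meets an open set $U$ for which $H|_U$ is $R$-acyclic.*

*Proof.* A section gives an extra degeneracy, which proves (1). Part (2) follows from (K1). For (3), choose countably many $U_i$ meeting all orbits. Let $S_i$ be the saturation of $U_i$ minus the earlier saturations. Then $H|_{S_i}$ is Morita equivalent to the restriction of $H|_{U_i}$ to a closed invariant set. Algebras on that set extend by zero, so $H|_{S_i}$ is $R$-acyclic. Now use (2) and (K2). ∎

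To *stratify* will mean to apply (2) finitely many times.

**Lemma 2.3.2.** *Let $H\to F$ be a continuous homomorphism to a finite group, and let $SV$ be the unit sphere of the reduced complex regular representation $V$ of $F$. Suppose $H\ltimes(H_0\times SV)$ is acyclic. Then $|F|$ acts invertibly on every $\Theta(H,Y;A)$. If $F$ is not cyclic, $H$ is acyclic.*

*Proof.* The functor $D\mapsto\pi_*\Theta(H,Y;A\otimes D)$ on separable $F$-algebras is homotopy invariant, stable and exact. It therefore factors through $KK^F$ [Th]. It vanishes on $C(SV)$, so it inverts evaluation at zero, $C_0(V)\to\mathbf C$. By the Thom isomorphism, the Euler class $e=\lambda_{-1}V\in R(F)$ acts invertibly.

The character $\det(1-g|V)$ of $e$ is $|F|$ if $g$ generates $F$, and zero otherwise. Hence $e^2=|F|e$, and $e=0$ if $F$ is not cyclic. ∎

The next theorem is proved in the Appendix.

**Theorem 2.3.3.** *If $H$ is amenable and every finite cyclic group of loops, trivial ones included, fixes a point of $Y$, then $H$ is acyclic.*

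**Corollary 2.3.4.** *Let $Y\to Y'$ be a map of $H$-sheaves with $H\ltimes Y'$ amenable. Suppose every finite cyclic group of loops that fixes a point of $Y'$ fixes a point of $Y$. Then $\mathbf F(H,Y;A)\to\mathbf F(H,Y';A)$ is an equivalence.*

*Proof.* Apply $\mathbf K$ to the bisimplicial sheaf $Y^{a+1}\times Y'^{\,b+1}$ and realize. The projection to $\mathbf F(H,Y;A)$ is an equivalence by Lemma 2.3.1(1), applied for each $a$. The projection to $\mathbf F(H,Y';A)$ is an equivalence by the theorem, applied for each $b$. On the diagonal, the graph of $Y\to Y'$ gives a section of the first projection whose composite with the second is our map. ∎

## 3. Twisted sectors

### 3.1. Borel K-homology and the inner local system

The arrow space of $H$ is an $H$-sheaf under left translation.

**Definition 3.1.1.** The *twisted Borel K-homology* of $H$ is the spectrum $\mathbf B(H)=\mathbf F(H,H)$.

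In degree $q$ this is the ordinary compactly supported K-theory of the space of composable $q$-tuples. The gerbe enters through the face maps. Thus $\mathbf B$ is the K-theoretic analogue of Crainic–Moerdijk homology [CM], and it involves no representations of isotropy groups. For a discrete group $\Gamma$ it is the twisted K-homology of $B\Gamma$.

Corollary 2.3.4, applied to $H\times_{H_0}V\to H$, shows that $\mathbf B(H[V])\simeq\mathbf B(H)$ for surjective $V$.

From now on $G$ is a groupoid with Hausdorff unit space $X$ and a gerbe $\mathcal L$. Its arrow space need not be Hausdorff. Call a set of positive integers *closed* if it contains the divisors of its elements. Let $\mathcal N$ be closed or a singleton. We use the following notation.

- $\wedge_{\mathcal N}G$ is the groupoid of loops with order in $\mathcal N$, with arrows given by conjugation. For $\mathcal N=\{n\}$ we write $\wedge_nG$.
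- $\mu_{\mathcal N}$ is the group generated by the $n$-th roots of unity for $n\in\mathcal N$.
- $\mathcal O_{\mathcal N}=\mathbf Z[1/n,\zeta_n:n\in\mathcal N]$. This ring is flat over $\mathbf Z[\mu_{\mathcal N}]$.

Over the loops with $g^N=1$, the lifts $\tilde g\in\tilde G$ with $\tilde g^N=1$ form a principal $\mu_N$-covering. Letting $N$ run over least common multiples of elements of $\mathcal N$, we obtain a principal $\mu_{\mathcal N}$-covering $\tilde\wedge_{\mathcal N}G\to\wedge_{\mathcal N}G$.

**Definition 3.1.2.** The *inner local system* $\Lambda$ is the associated rank one local system of $\mathcal O_{\mathcal N}$-modules. We put
$${}^{\mathcal L}K^B_*(\wedge_{\mathcal N}G;\Lambda\otimes R)=\pi_*\big(\mathbf B(\tilde\wedge_{\mathcal N}G);R\big)\otimes_{\mathbf Z[\mu_{\mathcal N}]}\mathcal O_{\mathcal N}.$$

The complexification of $\Lambda$ is the restriction of $\mathcal L$ to the loops, which is the flat bundle of [LU, TX].

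### 3.2. The main theorem

**Theorem 3.2.1.** *Let $G$ be an amenable étale groupoid and let $\mathcal L$ be any gerbe over it.*

*(a) The spectrum $\mathbf K(G)$ is the colimit of a sequence $0=\mathbf F_0\to\mathbf F_1\to\mathbf F_2\to\cdots$ such that $n$ acts invertibly on $\mathbf F_n/\mathbf F_{n-1}$ and*
$$\pi_*(\mathbf F_n/\mathbf F_{n-1})\otimes\mathbf Z[\zeta_n]\;\cong\;{}^{\mathcal L}K^B_*(\wedge_nG;\Lambda).$$

*(b) Let $R$ be an abelian group on which each prime that is the order of a loop acts invertibly or locally nilpotently. Let $\mathcal N$ be the set of finite orders of loops that act invertibly on $R$. Then*
$${}^{\mathcal L}K_*(G;R)\otimes\mathcal O_{\mathcal N}\;\cong\;{}^{\mathcal L}K^B_*(\wedge_{\mathcal N}G;\Lambda\otimes R).$$

*Both isomorphisms are Galois equivariant, where $\zeta\mapsto\zeta^a$ acts on lifts by $\tilde g\mapsto\tilde g^a$. Thus $\pi_*(\mathbf F_n/\mathbf F_{n-1})$ and ${}^{\mathcal L}K_*(G;R)$ are the Galois invariants of the right-hand sides.*

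Part (b) always applies to $R=\mathbf Z/p^r$, to $R=\mathbf Q_p/\mathbf Z_p$, and to any field. It also applies to $\mathbf Z$ with the finite orders of loops inverted. If $G$ is Hausdorff, $\wedge_{\mathcal N}G$ is the disjoint union of the $\wedge_nG$, so the right-hand side is a direct sum.

## 4. The decomposition

In §4.1 and §4.2 we do not assume that $G$ is amenable.

### 4.1. The filtration

An *$n$-chart* is a bisection $\sigma$ with $s(\sigma)=t(\sigma)=U$ and $\sigma^n=U$. Every loop $g$ with $g^n=1$ lies in one. Indeed, take a bisection $\tau\ni g$, put $V=\tau^n\cap X$, and restrict $\tau$ to $\bigcap_{0\le i<n}\tau^{-i}(V)$.

For each $n$ fix countably many $n$-charts covering these loops, stable under $\sigma\mapsto\sigma^a$ for $a$ prime to $n$. Let $W_n$ be the disjoint union of their domains. For $w\in W_n$ let $\sigma(w)$ be the arrow of its chart with source $w$, and let $\sigma w$ be its target.

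The generator $c$ of $\mathbf Z/n$ acts on the $G$-sheaf $E_n=G\times_XW_n$ by
$$c(g,w)=(g\,\sigma(w)^{-1},\sigma w).$$
Let $Y_n$ be the quotient sheaf. A group of loops fixes a point of $Y_n$ exactly when it is cyclic of order dividing $n$.

The domain $U$ of a chart embeds in $Y_n$ by $w\mapsto[1,w]$, and these open sets meet all orbits. The restriction of $G\ltimes Y_n$ to $U$ is $G_\sigma=\bigcup_i\sigma^i$. In particular $G\ltimes Y_n$ is amenable.

For closed $\mathcal N$ let $W_{\mathcal N}$, $E_{\mathcal N}$, $Y_{\mathcal N}$ be the disjoint unions over $n\in\mathcal N$. Put
$$\mathbf F_{\mathcal N}=\mathbf F(G,Y_{\mathcal N}),\qquad\mathbf F_n=\mathbf F_{\{1,\dots,n\}},\qquad \mathbf F_\infty=\operatorname{colim}\mathbf F_n.$$
By Corollary 2.3.4 these spectra do not depend on the charts.

**Proposition 4.1.1.** *Let $\mathcal N\not\ni n$ and $\mathcal N\cup\{n\}$ be closed, and let $\mathcal D$ be the set of proper divisors of $n$. Then*
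$$\mathbf F_{\mathcal N\cup\{n\}}/\mathbf F_{\mathcal N}\simeq\mathbf F_{\mathcal D\cup\{n\}}/\mathbf F_{\mathcal D},$$
*and $n$ acts invertibly on this spectrum.*

*Proof.* For a $G$-sheaf $Z$ let $Q(Z)$ be the cofibre of
$$\mathbf F(G\ltimes Z,Y_{\mathcal N})\to\mathbf F(G\ltimes Z,Y_{\mathcal N}\sqcup Y_n).$$
In degree $b$ this cofibre is $\mathbf K(G\ltimes(Z\times T_b))$, where $T_b=(Y_{\mathcal N}\sqcup Y_n)^{b+1}\setminus Y_{\mathcal N}^{b+1}$. The sheaf $T_b$ maps to $Y_n$. Two applications of Lemma 2.3.1(1) therefore give
$$Q(X)\simeq|Q(Y_n^{\bullet+1})|\simeq\big|\Theta(G\ltimes Y_n^{\bullet+1},Y_{\mathcal N})\big|.$$
The isotropy groups of $G\ltimes Y_n^{a+1}$ have order dividing $n$. By Corollary 2.3.4 we may replace $Y_{\mathcal N}$ by $Y_{\mathcal D}$ on the right. This proves the first claim.

For the second, it suffices by Lemma 2.3.1(3) to show that $H=G_\sigma\ltimes(Y_n^a|_U)$ is $\mathbf Z/n$-acyclic with respect to $Y_{\mathcal D}$. Consider the open invariant set where $\sigma^d$ is a unit for some $d\in\mathcal D$. There all isotropy orders lie in $\mathcal D$, and Theorem 2.3.3 applies.

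Over the complement, $G_\sigma$ is the action groupoid of $\mathbf Z/n$. So there $H$ has a homomorphism to $\mathbf Z/n$ that is injective on isotropy groups. The isotropy orders of $H\ltimes(H_0\times SV)$ lie in $\mathcal D$, so this groupoid is acyclic. Lemma 2.3.2 finishes the proof. ∎

### 4.2. Localization to the sectors

Fix $N$ and let $C=\mathbf Z/N$, with generator $c$. Suppose $H$ has a continuous homomorphism to $C$. Then $\zeta\in\mu_N$ acts on $\mathbf K(H)$ by multiplying sections over $c^j$ by $\zeta^j$. For a spectrum $\mathbf E$ with a $\mu_N$-action put
$$\ell(\mathbf E)=\pi_*(\mathbf E;R)\otimes_{\mathbf Z[\mu_N]}\mathbf Z[1/N,\zeta_N].$$
By flatness $\ell$ is a homology theory, and it preserves sums. In particular, a degreewise $\ell$-isomorphism of simplicial spectra realizes to an $\ell$-isomorphism.

**Lemma 4.2.1.** *Let $H$ be amenable, with a continuous homomorphism to $C$. Suppose every finite cyclic group of loops that maps onto $C$ fixes a point of the sheaf $E$. Then $\ell\Theta(H,E)=0$. If there are no such groups, $\ell\mathbf K(H)=0$.*

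*Proof.* Let $J=\bigsqcup C/C'$, the union being over proper subgroups $C'$. If a sheaf $Z$ maps to $C/C'$, then $H\ltimes Z$ is Morita equivalent to an open subgroupoid mapping into $C'$. Hence some $\zeta\ne1$ acts trivially on its K-theory. Since $\zeta-1$ is a unit in $\mathbf Z[1/N,\zeta_N]$, we get $\ell\mathbf K(H\ltimes Z)=0$.

It follows that $\ell\Theta(H,E)=\ell\Theta(H,E\sqcup J)$, and this vanishes by Theorem 2.3.3. The last statement is the case $E=\emptyset$. ∎

**Proposition 4.2.2.** *Let $\mathcal N$ be a closed set of divisors of $N$. Let $\tilde\wedge^N_{\mathcal N}G$ be the covering of $\wedge_{\mathcal N}G$ formed by the lifts with $\tilde g^N=1$. There is a zigzag of $\mu_N$-equivariant $\ell$-isomorphisms between $\bigoplus_{\mu_N}\mathbf F_{\mathcal N}$ and $\mathbf B(\tilde\wedge^N_{\mathcal N}G)$. It is compatible with enlarging $\mathcal N$ and with replacing $N$ by a multiple.*

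*Proof.* We drop the subscript $\mathcal N$ from $W$, $E$ and $Y$.

*Step 1.* Let $C$ act trivially on $Y$. The projections $\frac1N\sum_j\zeta^jc^j$ identify $\mathbf F(C\times G,Y)$ with $\bigoplus_{\mu_N}\mathbf F_{\mathcal N}$.

Consider a cyclic group of loops of $(C\times G)\ltimes Y^{b+1}$ that maps onto $C$. Its order divides $N$, so it is generated by a pair $(c,g)$, where $g$ has order in $\mathcal N$. Write $g=\sigma(w)$. Then $(c,g)$ fixes $(1,w)\in E$.

The proof of Corollary 2.3.4, with Lemma 4.2.1 in place of Theorem 2.3.3, now shows that
$$\mathbf F(C\times G,E)\to\mathbf F(C\times G,Y)$$
is an $\ell$-isomorphism.

*Step 2.* Put $H=G[W]$. The charts together form a global bisection $\sigma$ of $H$, and $C$ acts on $H$ by conjugation with $\sigma$. Let $Z\subset H$ consist of the arrows that either are fixed by $C$ or have neither endpoint fixed. This is a subgroupoid containing $\sigma$.

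It is also open. A fixed arrow lies in a $C$-invariant bisection, obtained by intersecting translates. An arrow of that bisection is fixed if and only if its source is, and if and only if its target is.

Let $C\times Z$ act on the arrow space of $Z$ by $(c^j,\gamma)\eta=\gamma\eta\sigma^{-j}$. The evident maps give
$$\mathbf F(C\times Z,Z)\to\mathbf F(C\times G,E).$$
Write $H_q$ and $Z_q$ for the spaces of composable $q$-tuples. Since $E^{q+1}/G=H_q$, our map in degree $q$ is, up to Morita equivalence, induced by the open inclusion $C\ltimes Z_q\subset C\ltimes H_q$. The complement has no $C$-fixed points. So the map is an $\ell$-isomorphism by (K1) and Lemma 4.2.1.

*Step 3.* The closed set $W^C$ is $Z$-invariant, and $Z$ restricts over it to the fixed groupoid $I=H^C$. Restriction gives
$$\mathbf F(C\times Z,Z)\to\mathbf F(C\times I,I).$$
This is an $\ell$-isomorphism because $Z_q\setminus I_q$ has no fixed points. The map $w\mapsto\sigma(w)$ is a surjective local homeomorphism from $W^C$ to the units of $\wedge_{\mathcal N}G$, and $I=(\wedge_{\mathcal N}G)[W^C]$.

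*Step 4.* Each unit of $I$ determines a loop $g$, and these loops commute with the arrows of $I$. Apply the automorphism $(c^j,\gamma)\mapsto(c^j,g^j\gamma)$ of $C\times I$. Now $C$ acts trivially on the sheaf $I$, and the fibre of the gerbe over $c^j$ is $\mathcal L_{g^j}$. Taking the crossed product by $C$ first gives
$$\mathbf F(C\times I,I)=\mathbf F(I,I;D),\qquad D_g=\bigoplus_{j\in\mathbf Z/N}\mathcal L_{g^j},$$
where $I$ acts on $D$ by conjugation.

The algebra $D_g$ is commutative. Its minimal projections are $p_{\tilde g}=\frac1N(\tilde g^j)_j$, for the $N$ lifts with $\tilde g^N=1$. Moreover $\zeta\cdot p_{\tilde g}=p_{\zeta\tilde g}$.

Let $\tilde I\to I$ be the covering formed by these lifts. Together with the projections $p_{\tilde g}$, it induces a map $\mathbf B(\tilde I)\to\mathbf F(I,I;D)$. This is an equivalence in each degree, since $D$ is the algebra of functions on the fibres of the covering. Finally $\mathbf B(\tilde I)\simeq\mathbf B(\tilde\wedge^N_{\mathcal N}G)$ by §3.1.

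Every step is natural in $\mathcal N$. For $N\mid N'$, every step commutes with inflation, that is, with pulling sections back along $\mathbf Z/N'\to\mathbf Z/N$ and multiplying by $N/N'$. At the two ends inflation induces the inclusions $\mu_N\subset\mu_{N'}$ and $\tilde\wedge^N_{\mathcal N}G\subset\tilde\wedge^{N'}_{\mathcal N}G$. ∎

### 4.3. Proof of Theorem 3.2.1

Theorem 2.3.3 gives $\mathbf F_\infty\simeq\mathbf K(G)$.

(a) By Proposition 4.1.1 the $n$-th layer is $\mathbf F_{\mathcal D\cup\{n\}}/\mathbf F_{\mathcal D}$, and $n$ is invertible on it. Apply Proposition 4.2.2 with $N=n$ to $\mathcal D$ and to $\mathcal D\cup\{n\}$, and pass to cofibres. The groupoid $\wedge_{\mathcal D}G$ is open in $\wedge_{\mathcal D\cup\{n\}}G$, with complement $\wedge_nG$. By (K1), the cofibre on the side of the sectors is therefore $\mathbf B(\tilde\wedge_nG)$. Applying $\ell$ with $R=\mathbf Z$ gives the formula.

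(b) The set $\mathcal N$ is closed. Adjoin the missing integers $n$ one at a time, in increasing order. By Proposition 4.1.1 each step has cofibre $\mathbf F_n/\mathbf F_{n-1}$.

If $n$ is not the order of a loop, this cofibre is zero by (a). Otherwise some prime dividing $n$ acts locally nilpotently on $R$ and invertibly on the cofibre. In both cases its homotopy with coefficients in $R$ vanishes. Hence
$$\pi_*(\mathbf F_{\mathcal N};R)\cong{}^{\mathcal L}K_*(G;R).$$
Now exhaust $\mathcal N$ by finite closed sets. Apply Proposition 4.2.2 to each, with $N$ its least common multiple, and pass to the limit.

Finally, $(\mathbf Z/N)^\times$ acts on the whole zigzag by $\sigma\mapsto\sigma^a$ and $c\mapsto c^{1/a}$. It acts trivially on $\pi_*(\mathbf F_{\mathcal N};R)$, since any two maps $Y\to Y$ induce homotopic maps of $Y^{\bullet+1}$. This proves equivariance. The assertion about invariants is descent for the Galois extension $\mathbf Z[1/N]\subset\mathbf Z[1/N,\zeta_N]$. ∎

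### 4.4. Groupoids that are not amenable

Amenability of $G$ was used only to identify $\mathbf F_\infty$.

**Theorem 4.4.1.** *For any Hausdorff $G$, the map $\pi_*\mathbf F_\infty\to K_*(C^*_r(G,\mathcal L))$ is isomorphic to the twisted Baum–Connes assembly map. Whenever that map is bijective, Theorem 3.2.1 holds for $C^*_r(G,\mathcal L)$.*

*Proof.* Bönicke and Proietti [BP] construct $D\in KK^G(P,C_0(X))$ with two properties. The algebra $P$ lies in the localizing subcategory generated by proper algebras, and $D$ is invertible over every proper open subgroupoid. The assembly map is the map that $D$ induces on reduced crossed products, here twisted by $\mathcal L$.

Let $Y=\bigsqcup_nY_n$. The functor $h(A)=\pi_*\mathbf F(G,Y;A)$ is stable, exact, homotopy invariant and preserves sums. It is therefore homological on $KK^G$.

A proper algebra is a $G\ltimes M$-algebra with $G\ltimes M$ proper. By (K3) and Theorem 2.3.3, the map $h(A)\to K_*(A\rtimes_rG)$ is bijective for proper $A$, and hence for $A=P$.

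As in Lemma 2.3.1(3), $G\ltimes Y^{q+1}$ has a filtration whose pieces are equivalent to action groupoids of the proper open subgroupoids $G_\sigma$. So $D$ induces an isomorphism in every simplicial degree, and $h(D)$ is bijective. ∎

## 5. Examples and orbifold cohomology

### 5.1. The range of coefficients

**Proposition 5.1.1.** *Let $R$ be a commutative ring with no idempotents other than $0$ and $1$, and suppose the prime $p$ is neither invertible nor nilpotent in $R$. For $G=\mathbf Z/p$, the Borel K-homology of the untwisted sector with coefficients in $R$ is not a graded summand of $K_*(G;R)$.*

*Proof.* We have $K_1(G;R)=0$. Since $K_1(B\mathbf Z/p)=(\mathbf Z[1/p]/\mathbf Z)^{p-1}$, the group $K_1(B\mathbf Z/p;R)$ contains the cokernel of $R\to R[1/p]$.

If this cokernel vanished, we would have $p^a(1-pr)=0$ for some $a\ge1$ and $r\in R$. Then $(pr)^a$ is idempotent and $p^a=p^a(pr)^a$. So $p$ would be invertible or nilpotent. ∎

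Thus the hypothesis in (b) cannot be weakened for connected rings, and the filtration in (a) does not split over $\mathbf Z$ in general.

**Example 5.1.2.** For a compact orbifold the twisted K-groups are finitely generated. The group ${}^{\mathcal L}K_i(G;\mathbf Q_p/\mathbf Z_p)$ then determines the rank of ${}^{\mathcal L}K_i(G)$ and the $p$-torsion of ${}^{\mathcal L}K_{i-1}(G)$. By (b), both are computed from the sectors of order prime to $p$. If all isotropy groups are $p$-groups, the untwisted sector suffices.

**Example 5.1.3.** The Nekrashevych groupoid of the Grigorchuk group is amenable and not Hausdorff. Its nontrivial torsion loops form one discrete conjugacy class, with centralizer $(\mathbf Z/2)^2\times\mathbf Z$. The second layer therefore has $\mathbf Z[1/2]$ in each degree, and the higher layers vanish. This accounts for the ranks in the computation $K_0=K_1=\mathbf Z$ of Miller and Steinberg [MS], although the homology of the groupoid is torsion.

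### 5.2. Complex coefficients

We indicate how the case $R=\mathbf Q$ relates to the earlier formulas. Nothing else in the paper depends on this.

The spectrum $\mathbf K(C_0(U))$ is the compactly supported cohomology of $U$ with coefficients in $KU$. So $\mathbf B(H)$ is Crainic–Moerdijk homology with coefficients in $KU$ twisted by $\mathcal L$. The non-equivariant twisted Chern character [AS] identifies the complexification of this system with $\mathbf C[u^{\pm1}]$, twisted by the characteristic class of $\mathcal L$. For orbifolds one obtains the groups of [TX]. When the class is torsion the twisting disappears, and (b) reads
$${}^{\mathcal L}K_i(G)\otimes\mathbf C\cong\bigoplus_jH_{i+2j}(\wedge G;\Lambda_{\mathbf C}),$$
where $\wedge G$ consists of all loops of finite order. For compact orbifolds this is (1). For the trivial gerbe it is the formula proposed in [DW].

## 6. Appendix: Descent for amenable groupoids

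We prove Theorem 2.3.3 for a groupoid $G$ and a sheaf $Y$. By Lemma 2.3.1(3) we may assume that $X=G_0$ is Hausdorff.

Below, $H$ is a groupoid with Hausdorff unit space and a continuous functor $\phi:H\to G$. Acyclicity always refers to the pullback of $Y$. The letter $S$ denotes a locally closed subset of $X$. For a discrete group $\Gamma$, a functor from the constant bundle $\Gamma\times S$ to $G$ is understood to be the inclusion on units.

### 6.1. Finite groups

**Lemma 6.1.1.** *Suppose $\phi$ factors as $H\to\Gamma\times S\to G$ and the resulting homomorphism $\kappa:H\to\Gamma$ has finite image. Then $H$ is acyclic.*

*Proof.* Let $\Sigma(m)=\kappa(s^{-1}(m))$. For $\gamma:m\to m'$ we have $\Sigma(m)=\Sigma(m')\kappa(\gamma)$. Also $\Sigma(m)\subset\Sigma(m'')$ for all $m''$ near $m$. After stratifying by $|\Sigma|$, the function $\Sigma$ is locally constant. Where it is constant, $\kappa$ takes values in its stabilizer. So we may assume that $\Gamma$ is finite, and we induct on its order.

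If $\Gamma$ is cyclic, it fixes a point of each stalk $Y_x$, and hence a local section through that point. Lemma 2.3.1 then applies. Otherwise, $H\ltimes(H_0\times SV)$ maps locally into proper subgroups of $\Gamma$. It is acyclic by induction, and Lemma 2.3.2 applies. ∎

### 6.2. The harmonic oscillator

**Proposition 6.2.1.** *Let $H$ act on a separable real Hilbert space $\mathcal V$ by isometries $\gamma v=u_\gamma v+b_\gamma$, continuous in $\gamma$ for each $v$. Suppose that $(H\ltimes M)|_U$ is acyclic whenever $M$ is a Hausdorff $H$-space, $U\subset M$ is open and relatively compact, and $\|b\|$ is bounded on $(H\ltimes M)|_U$. Then $H$ is acyclic.*

*Proof.* We may take $\mathcal V=\ell^2$.

*Step 1: a weight operator.* Choose increasing compact sets $K_j$ whose interiors cover $H$. By the existence of quasi-central approximate units [K, Lemma 1.4], there are finite convex combinations $e_j$ of initial coordinate projections of rank at least $j$ such that
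$$\|[u_\gamma,e_j]\|\le2^{-j},\qquad\|(1-e_j)b_\gamma\|\le2^{-j}\qquad(\gamma\in K_j).$$
The operator $\Delta=\sum_j(1-e_j)$ is diagonal and nonnegative, with eigenvalues tending to infinity. Each $u_\gamma$ preserves its domain. The operators $k_\gamma=u_\gamma\Delta u_\gamma^*-\Delta$ and the vectors $\Delta b_\gamma$ are bounded, locally uniformly in $\gamma$. Put $\Delta_t=1+\Delta/t$ for $t\ge1$.

*Step 2: the operators.* Let $\mathcal F=\operatorname{Sym}(\mathcal V_{\mathbf C})\otimes\bigwedge(\mathcal V_{\mathbf C})$ be Fock space. Write $a_i$ and $f_i$ for the bosonic and fermionic annihilation operators, and $\epsilon$ for fermionic parity. For real symmetric $k$ and $v\in\mathcal V$ set
$$Q_k=\sum k_{ij}(a_i^*f_j+a_if_j^*),\qquad c(v)=\sum v_i(f_i+f_i^*),\qquad W(v)=\exp\sum v_i(a_i^*-a_i).$$
Writing $\Gamma$ and $d\Gamma$ for second quantization, we have the standard identities
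$$Q_k^2=d\Gamma(k^2),\qquad c(v)^2=\|v\|^2,\qquad W(v)Q_kW(v)^*=Q_k-c(kv).$$
In particular $Q_{\Delta_t}$ has compact resolvent. Its kernel is the vacuum line, and its square is at least $1$ on the complement. Also $\|Q_k\xi\|\le\|k\|\,\|Q_{\Delta_t}\xi\|$ for bounded $k$.

For $x\in\mathbf R$ put
$$T_v=x\epsilon+t^{-1}Q_{\Delta_t}-c(v),\qquad R_v=(T_v+i)^{-1}.$$
Let $\mathcal D=C_0(\mathbf R,\mathcal K(\mathcal F))$. Then $R_v\in C_b([1,\infty),\mathcal D)$, and $R_v$ is Lipschitz in $v$. Since $\epsilon$ anticommutes with $Q_{\Delta_t}$, we have $\|t^{-1}Q_{\Delta_t}R_v\|\le1+\|v\|$.

The formula $\pi_t(\gamma)=W(tb_\gamma)\Gamma(u_\gamma)$ defines a strongly continuous homomorphism, and
$$\pi_t(\gamma)T_v\pi_t(\gamma)^*-T_{\gamma v}=t^{-2}Q_{k_\gamma}-t^{-1}c\big((\Delta+k_\gamma)b_\gamma\big).$$
Therefore
$$\|\pi_t(\gamma)R_v\pi_t(\gamma)^*-R_{\gamma v}\|=O(1/t)\tag{2}$$
locally uniformly in $\gamma$.

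Let $\mathcal E$ be the C\*-algebra generated by the $R_v$ and $\mathcal J=C_0([1,\infty),\mathcal D)$, and put $\mathcal Q=\mathcal E/\mathcal J$. By (2), $H$ acts continuously on $\mathcal E$, and $\gamma R_v=R_{\gamma v}$ in $\mathcal Q$. The same holds with $b$ replaced by $\lambda b$, uniformly for $\lambda\in[0,1]$.

For an interval or point $I\subset[0,1]$, write $\mathcal Q_I=C_0(I,\mathcal Q)$ with this family of actions. Define $\mathcal E_I$, $\mathcal J_I$ and $\mathcal D_I$ likewise, using $t=1$ for the last.

*Step 3: central elements.* Put $z_v=R_v^*R_v$. For finitely supported $v$, the element $z_v$ agrees modulo $\mathcal J$ with
$$W(tv)\big(1+x^2+t^{-2}d\Gamma(\Delta_t^2)\big)^{-1}W(tv)^*.$$
The operator $c(w)$ commutes with $W(tv)$. For finitely supported $w$, its commutator with $d\Gamma(\Delta_t^2)$ has norm $\|\Delta_t^2w\|$. Hence $\|[z_v,c(w)]\|\to0$ as $t\to\infty$. By density this holds for all $v$ and $w$.

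Since $T_w=T_v+c(v-w)$, each $z_v$ is central in $\mathcal Q$. The identity $R_v-R_w=R_vc(v-w)R_w$ then gives $|R_v-R_w|^2=\|v-w\|^2z_vz_w$ in $\mathcal Q$. Consequently
$$z_w\le2z_v+2\|v-w\|^2z_vz_w,\qquad\|v-w\|^2z_vz_w\le2z_v+2z_w.$$

The $z_v$ generate an invariant nondegenerate central subalgebra $C_0(M_0)$. By the first inequality, no $z_v$ vanishes at any point of $M_0$. By the second, an arrow carrying $m$ to $m'$ at parameter $\lambda$ satisfies
$$\lambda^2\|b_\gamma\|^2\le2/z_0(m)+2/z_0(m').$$
So $\|b\|$ is bounded over relatively compact subsets of $H_0\times I\times M_0$ when $I=(0,1]$ or $I=\{1\}$.

Fix an $H$-algebra $A$ and write $h(D)=\pi_*\Theta(H,Y;A\otimes D)$. The hypothesis, Lemma 2.3.1(3) and (K3) give
$$h(\mathcal Q_{(0,1]})=h(\mathcal Q_1)=0.\tag{3}$$

*Step 4: conclusion.* By (K3), (K4) and homotopy invariance, $h(\mathcal J_I)=0$. Evaluation at $t=1$ therefore defines maps
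$$\alpha_I:h(\mathcal Q_I)\cong h(\mathcal E_I)\to h(\mathcal D_I),$$
compatible with restriction in $\lambda$. For the same reason $h(\mathcal D_{[0,1]})\cong h(\mathcal D_1)$. Since $h(\mathcal Q_1)=0$, we get $\alpha_{[0,1]}=0$. By (3) the map $h(\mathcal Q_{[0,1]})\to h(\mathcal Q_0)$ is onto, so $\alpha_0=0$.

Now take $\lambda=0$, and let $p$ be the vacuum projection, which is invariant. Consider
$$R^\theta=\big(x\epsilon+(\theta t)^{-1}Q_{\Delta_t}+i\big)^{-1}\quad(0<\theta\le1),\qquad R^0=(x+i)^{-1}p.$$
This family is continuous in $(t,\theta)$, because $\|R^\theta-R^0\|\le\theta t$. Conjugation by $\Gamma(u_\gamma)$ changes it by at most $\|k_\gamma\|/t$. Together with $C_0([1,\infty)\times[0,1],\mathcal D)$, it therefore generates an equivariant extension of $C_0(\mathbf R)$.

As before, we obtain a map $h(C_0(\mathbf R))\to h(C([0,1],\mathcal D_0))$. At $\theta=1$ it factors through $\alpha_0$. At $\theta=0$ it is induced by $f\mapsto fp$, which is an isomorphism by (K4). The two evaluations agree by homotopy invariance. Hence $h(C_0(\mathbf R))=0$, and so $h(\mathbf C)=0$. ∎

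### 6.3. Bundles of groups

**Proposition 6.3.1.** *If $\phi(H)$ consists of loops, then $H$ is acyclic.*

*Proof.* The map $H_0\to X$ is invariant, so we can stratify by open subsets of $X$.

By (K2) we may assume that $H$ is generated by its units and finitely many bisections, mapping into bisections $\sigma_1,\dots,\sigma_r$ of $G$. Stratify, and discard the $\sigma_i$ that contain no loop over the stratum. We may then assume that $H_0$ maps to $S$ and that each $\sigma_i$ contains a loop at every point of $S$.

This gives a functor $\mathbf F_r\times S\to G$, where $\mathbf F_r$ is the free group. Its image $I$ contains $\phi(H)$. For a word $w$ let $S_w\subset S$ be the open set where $w$ is a unit.

Enumerate the words as $w_1,w_2,\dots$. Let $I_n$ be the quotient of $\mathbf F_r\times S$ obtained by imposing $w_i=1$ over $S_{w_i}$ for $i\le n$. Then $H=\operatorname{colim}H\times_II_n$. Each $I_n$ is a constant bundle on the strata determined by $S_{w_1},\dots,S_{w_n}$. By (K2) and stratification, we may thus assume that $\phi$ factors through $\Gamma\times S$ with $\Gamma$ countable.

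Exhaust $\Gamma$ by finite sets $\Gamma_j$. For $O\subset S$ let $\Gamma_O$ be the quotient of $\Gamma$ by the elements that are units throughout $O$.

The image of $\Gamma$ at a point $x$ is amenable. The finitely many equations witnessing a Følner set there hold on a neighbourhood $O$ of $x$. So there is a finitely supported unit vector $\xi\in\ell^2(\Gamma_O)$ with $\|w\xi-\xi\|^2\le2^{-j}$ for all $w\in\Gamma_j$.

For each $j$ choose a locally finite partition of unity $\rho_{ja}$ subordinate to such neighbourhoods $O_{ja}$, with vectors $\xi_{ja}$. Then
$$b(w,x)=\Big(\sqrt{\rho_{ja}(x)}\,(w\xi_{ja}-\xi_{ja})\Big)_{j,a}$$
is a continuous cocycle with values in $\bigoplus\ell^2(\Gamma_{O_{ja}})$.

Suppose $\|b(w,x)\|^2<2J$. Then for some $j\le J$ and some $a$ with $\rho_{ja}(x)>0$, the supports of $\xi_{ja}$ and $w\xi_{ja}$ meet. If $x$ stays in a compact set, it follows that $w$ agrees at $x$ with an element of a fixed finite set $T\subset\Gamma$.

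By Proposition 6.2.1 we may therefore assume that every $\phi(\gamma)$ is represented by an element of $T$. Stratify so that each element of $TT^{-1}\cup TTT^{-1}$ is a unit everywhere or nowhere on $S$. The representatives then define a continuous homomorphism $H\to\Gamma_S$ with finite image, and Lemma 6.1.1 applies. ∎

### 6.4. Proof of Theorem 2.3.3

Take the $m_j$ as in §2.1. After passing to a subsequence, $\psi=\sum_j\delta_j$ is locally bounded on $G$. On each $G^x$ the kernel $\psi(g^{-1}h)$ is an $\ell^1$-distance, and hence is of negative type.

If $\psi(\gamma)<2J$, then for some $j\le J$ the supports of $m_j$ and of its translate by $\gamma$ meet. Thus, over a compact subset of $X$, the set $\{\psi<2J\}$ lies in a compact subset of $G$.

When $G$ is not Hausdorff, $\psi$ may be discontinuous. Let $\psi_-\le\psi\le\psi_+$ be its lower and upper semicontinuous envelopes. We will restore continuity by enlarging $X$.

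*Step 1: coronas.* Let $Z$ be a locally compact Hausdorff $G$-space, not necessarily second countable, with proper anchor $\pi:Z\to X$. Write $A_Z$ for the sections of $\pi^*A$, regarded as a $G$-algebra.

Let $\bar Z$ be the spectrum of $C_0(X)\cdot C_b(Z\times[1,\infty))$, and put $Z'=\bar Z\setminus(Z\times[1,\infty))$. Bisections act on this algebra, so $\bar Z$ and $Z'$ are again $G$-spaces with proper anchors.

The map $A_Z\to A_{\bar Z}$ is split by evaluation at $t=1$, and the kernel of $A_{\bar Z}\to A_{Z'}$ is contractible. Hence $A_Z\to A_{Z'}$ is injective on $\pi_*\Theta(G,Y;-)$. In particular so is $A\to A_{X''}$.

*Step 2: a continuous kernel.* A *kernel over $Z$* will mean a family of kernels $d_z$ of negative type on $G^{\pi z}$ such that:

- $\psi_-(g^{-1}h)\le d_z(g,h)\le\psi_+(g^{-1}h)$;
- for bisections $\sigma$ and $\tau$, the function $z\mapsto d_z(\sigma^{\pi z},\tau^{\pi z})$ is continuous where defined.

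Here $\sigma^x$ is the arrow of $\sigma$ with target $x$.

Choose a metric on $X$, locally finite partitions of unity $\rho_{ja}$ of mesh less than $1/j$, and points $x_{ja}\in\operatorname{supp}\rho_{ja}$. Consider
$$(y,j)\longmapsto\sum_a\rho_{ja}(y)\,\psi\big((\sigma^{x_{ja}})^{-1}\tau^{x_{ja}}\big),$$
interpolated linearly to real values $t$ of $j$. Near a given point of $t(\sigma)\cap t(\tau)$, and for large $t$, this function is defined, bounded and continuous. So it has a continuous limit on $X'$. The limit depends only on the germs of $\sigma$ and $\tau$, and defines a kernel $d$ over $X'$.

Now average:
$$d^j_z(g,h)=\sum_{\eta\in G^{\pi z}}m_j(\eta)\,d_{\eta^{-1}z}(\eta^{-1}g,\eta^{-1}h).$$
Each $d^j$ is a kernel over $X'$, and
$$|d^j_{\gamma z}(\gamma g,\gamma h)-d^j_z(g,h)|\le\delta_j(\gamma)\,\psi_+(g^{-1}h).$$
Interpolating and passing to the limit again gives a $G$-invariant kernel $d$ over $X''$.

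Consider the functions $f(\pi z)\,d_z(\sigma^{\pi z},\tau^{\pi z})$ with $f\in C_c(t(\sigma)\cap t(\tau))$. Together with $C_0(X)$ they generate a separable invariant subalgebra $C_0(Z)\subset C_0(X'')$, and $d$ descends to $Z$. By Step 1 and (K3), it suffices to prove that $G\ltimes Z$ is acyclic.

*Step 3: reduction to loops.* The forms $-\frac12d_z$ on finitely supported real functions of sum zero define a countably generated continuous field of Hilbert spaces over $Z$. The groupoid $G\ltimes Z$ acts on it by affine isometries. The linear part is left translation, and $b_\gamma=1_\gamma-1_{t(\gamma)}$. Thus $\|b_\gamma\|^2\ge\psi_-(\gamma)$.

After adding a constant summand $\ell^2$, the field is trivial by the stabilization theorem. By Proposition 6.2.1 it remains to treat $H=(G\ltimes M)|_U$, where $U$ is relatively compact and $\psi_-$ is bounded on $\phi(H)$.

Then $\phi(H)$ lies in the closure of a compact set $K\subset G$. Since $X$ is Hausdorff, $(t,s)\phi(H)\subset(t,s)(K)$. Finitely many bisections cover $K$, so the image in $X$ of an orbit of $H$ has bounded cardinality. This cardinality is invariant and lower semicontinuous. After stratifying, it is a constant $k$.

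Near a given unit choose bisections $\tau_1=\mathrm{id},\tau_2,\dots,\tau_k$ of $H$ reaching these $k$ points. Choose a neighbourhood $V$ of the unit on which the sets $\tau_iV$ have disjoint images in $X$. For every $m\in V$, the points $\tau_im$ then account for the whole image of its orbit. So two points of $V$ in the same orbit have the same image in $X$.

Hence $\phi(H|_V)$ consists of loops. Proposition 6.3.1 and Lemma 2.3.1(3) complete the proof. ∎
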